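# The Approximability of Guillotine Knapsack in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $d$-dimensional guillotine knapsack problem we are given $n$ axis-parallel boxes with integral sides and profits, and a cube of side $N$. We seek a most profitable subset that can be packed into the cube so that end-to-end cuts separate the items. For $d=2$, Khan, Maiti, Sharma and Wiese gave a pseudo-polynomial approximation scheme. We give an approximation scheme in every fixed dimension. It allows arbitrary profits, works with or without rotations, and runs in time $n^{O(1)}2^{O_{d,\varepsilon}(\log^{d+1}N)}$.

Two lower bounds show that a running time of this form is necessary. Already for $d=3$ there is no PTAS unless P = NP. Moreover, under the Exponential Time Hypothesis the exponent of $\log N$ must grow linearly with $d$, so in large dimensions there is not even a pseudo-polynomial scheme.

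The algorithm rests on a structural lemma: up to a factor $1+\varepsilon$ in profit, every guillotine packing can be replaced by one that uses only $O_{d,\varepsilon}(\log^d N)$ greedily filled containers.

## 1 Introduction

Machines that cut sheets or solid blocks can often only cut straight through the piece in front of them. Packing under this restriction has been studied since Gilmore and Gomory [14].

In the *$d$-dimensional guillotine knapsack problem* ($d$-GGK) we are given $n$ items and the knapsack $K=[0,N]^d$. Item $i$ is an axis-parallel box with sides $w(i)\in\mathbb N^d$ and profit $p(i)\in\mathbb N$. A non-overlapping packing of items in a box is a *guillotine packing* if

- it has at most one item, or
- some axis-parallel hyperplane avoids the interiors of all items and splits the box into two boxes that carry guillotine packings.

The goal is a guillotine packing in $K$ of maximum profit $\mathrm{OPT}$. In the variant *with rotations*, the sides of an item may be permuted.

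For $d=2$, Abed et al. [1] gave a quasi-polynomial time approximation scheme for unit profits and quasi-polynomially bounded sides. Khan, Maiti, Sharma and Wiese [20] obtained running time $(nN)^{O_\varepsilon(1)}$ for arbitrary profits. They partition the knapsack into constantly many boxes and L-shaped compartments. Their argument is planar: a thin rectangle has one long side, so thin rectangles can be sorted by length. A thin plate in three dimensions has two long sides, and it may be part of a slab that is itself packed in a complicated way. We know of no earlier approximation scheme for any $d\ge3$.

### 1.1 Our contribution

We show that the time needed to approximate $d$-GGK arbitrarily well is exponential in $(\log N)^{\Theta(d)}$.

- For every fixed $d$ and $\varepsilon$ there is a $(1+\varepsilon)$-approximation with running time $n^{O(1)}2^{O(\log^{d+1}N)}$ (Theorem 6). This is quasi-polynomial whenever $N$ is quasi-polynomial in $n$.
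- Under the Exponential Time Hypothesis (ETH), the exponent $d+1$ is optimal up to an absolute constant factor (Theorem 8). In particular, the theorem of [20] does not extend to all dimensions.
- With sides given in binary, $3$-GGK is NP-hard to approximate within some constant factor (Theorem 9).

The main difficulty for the algorithm is a long sequence of slabs cut off in alternating directions, which generalizes the L-shaped packings of [13, 20]. We delete a random small share of the slabs and hand the freed space to the surviving slabs as *slack*. A slab with slack $s$ and side $b$ in some direction has only about $\log(b/s)$ relevant length scales in that direction. The product of these numbers serves as a potential, and its total grows only by a constant factor per level of recursion.

The lower bounds use the same picture in reverse. A staircase of exponentially growing plates stores one independent choice per length scale, and several staircases can compete for the same plates.

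Our algorithm is slower than that of [20] when $d=2$, and the lower bounds concern the problem without rotations. Whether $3$-GGK has a pseudo-polynomial scheme remains open.

### 1.2 Other related work

Without the guillotine constraint, three-dimensional knapsack is APX-hard [8], and Jansen et al. [16] give a $(139/29+\varepsilon)$-approximation. There are approximation schemes for hypercubes [17], and for two dimensions with rotations and unit profits [18].

Two-dimensional bin packing has no asymptotic PTAS unless P = NP [3], but its guillotine version has one, due to Bansal, Lodi and Sviridenko [4]. Our Lemma 3 follows their plan of bounding the complexity of the cuts and then applying linear grouping [12]. It also uses slicing in the manner of Kenyon and Rémila [19]. The exponential staircase comes from the lower bound examples in [13, 20].

Theorem 9 needs hardness of independent set on graphs with a monotone layout. Appendix A derives this from standard PCP techniques and the monotone expanders of Bourgain and Yehudayoff [7]. Bonnet, Dumas and Duron [6] recently proved inapproximability on the larger class of graphs of bounded twin-width.

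## 2 Methodology

Let $d,N\ge2$ and $\varepsilon\le1/(20d)$, with $1/\varepsilon$ an integer. The notation $O_\varepsilon(\cdot)$ hides factors depending on $d$ and $\varepsilon$. The factor $n^{O(1)}$ includes a polynomial in the bit length of the profits.

We identify a box $b$ with its vector of sides and write $\mathrm{vol}_J(b)=\prod_{j\in J}b_j$ for $J\subseteq[d]$. A *$z$-cut* is orthogonal to direction $z$. It cuts off a *$z$-slab*, whose $z$-side is its *thickness* and whose other sides form its *cross-section*.

Given a tree of cuts, the least side needed in direction $j$ is obtained from the items' sides by adding at $j$-cuts and taking maxima at other cuts. So we may assume that items have integral coordinates. Also, a guillotine packing in a cube of side less than $N+1$ yields one in $K$.

### 2.1 Containers

**Definition 1.** A *container* is a pair $C=(b,J)$ of a box and a set $J\subseteq[d]$. Item $i$ is *admissible* for $C$ if $w_j(i)\le\varepsilon b_j$ for $j\in J$ and $w_j(i)\le b_j$ for $j\notin J$. Its *load* is then $\ell_{iC}=\mathrm{vol}_J(w(i))/\mathrm{vol}_J(b)$.

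A *layout* in a box is a guillotine packing of containers in that box. A *fractional assignment* consists of numbers $y_{iC}\ge0$ for the admissible pairs, with $\sum_C y_{iC}\le1$ for every item and $\sum_i\ell_{iC}y_{iC}\le1$ for every container. Its profit is $\sum_{i,C} p(i)y_{iC}$.

If $J=\emptyset$, all loads are $1$, and the container is a place for one item.

### 2.2 Sliced packings

In a direction in which all items are tiny, we treat them as divisible.

**Definition 2.** Let $\emptyset\ne J\subseteq[d]$ and $S=[d]\setminus J$. A *pattern* for a box $b$ is a guillotine packing of $S$-projections of items, with repetitions allowed, in the $S$-projection of $b$. For $S=\emptyset$ a pattern holds at most one item.

A *$J$-sliced packing* of $b$ is a finite family of patterns with nonnegative *masses* of total at most $\mathrm{vol}_J(b)$. Each copy of an item inherits the mass of its pattern. The *extent* $x_i$ of item $i$ is the total mass of its copies divided by $\mathrm{vol}_J(w(i))$.

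To *slice* a guillotine packing along $z$, intersect it with all hyperplanes orthogonal to $z$. Give each resulting pattern the measure of the heights at which it occurs. This yields a $\{z\}$-sliced packing in which every item has extent $1$. Patterns can be sliced further in the same way, without changing extents.

**Lemma 3.** There are constants $\mu\in(0,1)$ and $M_0$, depending only on $d$ and $\varepsilon$, with the following property. Suppose that $b$ has a $J$-sliced packing with extents $x_i\le1$, and that all its items satisfy $w_j(i)\le\mu b_j$ for $j\in J$. Then $b$ has a layout of at most $M_0$ containers and a fractional assignment with $\sum_Cy_{iC}\le x_i$ for all $i$ and profit at least $(1-5d\varepsilon)\sum_i p(i)x_i$.

### 2.3 Near-optimal structured solutions

The next two lemmas are proved in Sections 3 and 4.

**Lemma 4.** The cube of side $N+\frac13$ has a layout of at most $M=O_\varepsilon(\log^dN)$ containers with a fractional assignment of profit at least $(1-7d\varepsilon)\mathrm{OPT}$.

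**Lemma 5.** Given a layout, one can compute in polynomial time a guillotine packing of items inside its containers whose profit is at least $1-2d\varepsilon$ times that of the best fractional assignment.

**Theorem 6.** For every fixed $d$ and $\varepsilon>0$, $d$-GGK has a $(1+\varepsilon)$-approximation algorithm with running time $n^{O(1)}2^{O_\varepsilon(\log^{d+1}N)}$, both with and without rotations.

*Proof.* Round the sides of the containers in Lemma 4 up to multiples of $1/(3M)$. The assignment stays feasible, and the layout fits into a cube of side $N+\frac23$. Such a layout is described by a tree with at most $M$ leaves, the directions of its cuts, and the containers at its leaves. There are $(NM)^{O(dM)}=2^{O_\varepsilon(\log^{d+1}N)}$ such descriptions.

Apply Lemma 5 to every one that fits, and return the best packing, compacted into $K$. Its profit is at least $(1-9d\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ gives the claim.

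With rotations, apply Lemma 4 to the orientations used by an optimal solution. In the algorithm, call an item admissible if one of its orientations is, and use an admissible orientation of least load. ∎

## 3 Existence of near-optimal structured solutions

### 3.1 Shells

A *shell* of a box $b$ is a sequence of slabs, each cut off from what remains of $b$, such that the last slab is the whole remainder. Every slab, including the last, has a specified direction. For a vector $s>0$ of slacks define

$$\Phi(b,s)=\prod_{j=1}^d\log_2(2+b_j/s_j)\ \ge\ 1 .$$

**Lemma 7.** Let $q\ge2$ be an integer and $\mu\in(0,1)$. There is a constant $C=C(d,q,\mu)$ such that the following holds for every shell of a box $b$ and every $s>0$. The slabs can be divided into *singles* and *bundles*, where a bundle is a set of slabs of one direction. Each single $B$ can be given one of $q$ colours and a vector $s(B)>0$, such that (a) and (b) hold.

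(a) For every colour $a$, the following boxes together have a guillotine packing in $b+s$:

- the box $B+s(B)$ for each single $B$ whose colour is not $a$;
- for each bundle, one box whose cross-section is at least that of every member. Its thickness is at least $1-1/q$ times the total thickness of the members, and at least $1/\mu$ times the thickness of each member.

(b) The number of bundles plus $\sum_{B\text{ single}}\Phi(B,s(B))$ is at most $C\,\Phi(b,s)$.

*Proof.* Put $\beta=1/(16q)$, $c=\beta/16$, $\gamma=\mu c/2$ and $c'=\gamma/(16q)$.

*Construction.* Treat each direction $z$ separately. Keep one counter per colour, initially equal to $s_z$, and let $\sigma$ denote the smallest counter. Thus $\sigma$ never decreases. Process the $z$-slabs in order. Suppose the next slab $B$ has thickness $\tau$.

- If $\tau>\gamma\sigma$, then $B$ is a single. Set $s_z(B)=c'\sigma$, and $s_j(B)=s_j/2$ for $j\ne z$. Give $B$ the colour of a smallest counter, and add $\tau$ to that counter.
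- Otherwise, put $B$ into the bundle with index $h$, where $\sigma_h\le\sigma<\sigma_{h+1}$ and $\sigma_h=(1+\beta)^hs_z$. Add $\tau/q$ to every counter.

Each member of bundle $h$ has thickness at most $2\gamma\sigma_h=\mu c\sigma_h$. Between the arrivals of its first and last members, $\sigma$ grows by less than $\beta\sigma_h$. Hence their total thickness $T_h$ satisfies
$$T_h\le(q\beta+2\gamma)\sigma_h\le\sigma_h/8 .$$
We give the box of this bundle thickness $(1-1/q)T_h+c\sigma_h$, which meets both thickness requirements.

*Proof of (a).* Cut $b+s$ by following the order of the shell. At a single $B$ of direction $z$ and colour other than $a$, cut off a slab of thickness $\tau+s_z(B)$. At the first member of a bundle, cut off the slab for the whole bundle. At any other slab, do nothing.

At any moment, let $\mathrm{old}_z$ and $\mathrm{new}_z$ be the total thicknesses cut off in direction $z$ by the shell and by the new sequence. Let $A\ge\sigma$ be the counter of colour $a$ for this direction. Then $\mathrm{new}_z$ is at most $\mathrm{old}_z-(A-s_z)$ plus the following three terms.

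1. *Members of opened bundles that have not arrived yet.* They all belong to one bundle, so they contribute at most $\sigma/8$.
2. *The paddings $c\sigma_h$ of opened bundles.* They sum to at most $2c\sigma/\beta=\sigma/8$.
3. *The slacks $s_z(B)$ of singles.* Consider the singles of one colour so far. All but the last have total thickness at most $\sigma$, because their counter was a smallest one when the last arrived. Each has slack less than $c'/\gamma$ times its thickness, and the last has slack at most $c'\sigma$. Over all colours the sum is at most $2qc'\sigma/\gamma=\sigma/8$.

Therefore
$$\mathrm{new}_z\le \mathrm{old}_z+s_z-\sigma/2\le \mathrm{old}_z+s_z/2 .$$
So in every direction $j$, the new remainder always exceeds the old one by at least $s_j/2$. All cuts are thus possible, and singles receive their slack. Cross-sections only shrink along a shell, so the slab of a bundle is wide enough for all its members.

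*Proof of (b).* Write $\Lambda_j=\log_2(2+b_j/s_j)$. Counters never exceed $s_z+b_z$, so there are $O(\Lambda_z)$ bundles of direction $z$.

A single raises the sum of the logarithms of the counters by $\log_2(1+\tau/\sigma)$. Hence $\sum\log_2(1+\tau/\sigma)\le q\Lambda_z$, where the sum is over the singles of direction $z$. Since $\tau/\sigma>\gamma$, the $z$-factor of $\Phi(B,s(B))$ is
$$\log_2\bigl(2+\tau/(c'\sigma)\bigr)=O\bigl(\log(1+\tau/\sigma)\bigr).$$
Each other factor is at most $\Lambda_j+1\le2\Lambda_j$. Summing over the singles and the directions proves (b). ∎

### 3.2 Proof of Lemma 4

Fix an optimal packing, which we may assume has at least two items, and a tree of cuts in which every cut has items on both sides. Take $\mu$ and $M_0$ from Lemma 3.

*A hierarchy of shells.* Let $b$ be a piece with at least two items. Repeatedly apply the next cut to the remainder, and cut off the thinner part as a slab. Stop when the remainder has only one item, or has side at most $b_z/2$ in some direction $z$. The remainder is the last slab. Its direction is $z$ in the second case and arbitrary in the first.

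The slabs are the *children* of $b$. Children with one item are *leaves*. The other children are *nodes* and are decomposed in the same way. The root node is $K$. By construction, a node of direction $z$ has at most half the $z$-side of its parent.

*A gap in the depths.* The *$z$-depth* of an item or node is the number of non-root nodes of direction $z$ that contain it. Let $g=\lceil\log_2(1/\mu)\rceil$. For $k=g,2g,\dots,(d/\varepsilon)g$, consider the items that have some depth in $[k,k+g)$. Each item is counted for at most $d$ values of $k$. So for some $k$ these items have profit at most $\varepsilon\,\mathrm{OPT}$. Delete them, keeping the hierarchy unchanged.

Now every item in a node $B$ of $z$-depth $k$ has $z$-depth at least $k+g$. Its $z$-side is therefore at most $\mu B_z$.

*The recursion.* Let $q=dk/\varepsilon$. Start at $K$ with slack $\frac13$ in every direction. At a node, apply Lemma 7 to its shell, and delete the singles of a uniformly random colour. Treat the rest as follows.

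- A single that is a leaf becomes a container with $J=\emptyset$.
- A single that is a node with some $z$-depth equal to $k$ is sliced along $z$, and we apply Lemma 3 to it.
- In any other single $B$ we recurse, with slack $s(B)$.
- For a bundle of direction $z$, slice all members along $z$ and multiply the masses by $1-1/q$. By Lemma 7(a), this is a sliced packing of the bundle's box to which Lemma 3 applies.

The resulting containers form a layout in the cube of side $N+\frac13$.

The recursion has at most $dk$ levels. At each level an item loses at most a $1/q$ fraction of its extent in expectation. So for some choice of colours, these losses total at most $\varepsilon\,\mathrm{OPT}$. Together with the gap and Lemma 3, the loss is at most $7d\varepsilon\,\mathrm{OPT}$.

By Lemma 7(b), the total potential of the singles grows by a factor of at most $C$ per level. The root has potential $O_\varepsilon(\log^dN)$, and $C$ and $k$ depend only on $d$ and $\varepsilon$. Since $\Phi\ge1$, there are $O_\varepsilon(\log^dN)$ singles and bundles in all. Each contributes at most $M_0$ containers. ∎

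### 3.3 Proof of Lemma 3

We use induction on $r=|S|$. We show that the lemma holds with some threshold $\mu_r\le\varepsilon$, a constant number of containers, and profit factor $1-5r\varepsilon$. Then $\mu=\min_r\mu_r$ works.

For $r=0$, take $\mu_0=\varepsilon$ and the single container $(b,[d])$. Now let $r\ge1$. Scale so that $b$ is the unit cube. The total mass is then at most $1$.

**Step 1: a gap in the sizes.** Define $\theta(\delta)=\varepsilon\delta^r/(2d)$, $\delta_0=1/2$ and $\delta_{h+1}=\mu_{r-1}\theta(\delta_h)$. For some $h<d/\varepsilon$, the items with an $S$-side in $(\delta_{h+1},\delta_h]$ carry at most an $\varepsilon$ fraction of the profit. Delete them, and put $\delta=\delta_h$ and $\theta=\theta(\delta)$. Every $S$-side is now larger than $\delta$ or at most $\mu_{r-1}\theta$.

**Step 2: boundedly many cuts per pattern.** A *$z$-pool*, for $z\in S$, is a box with $z$-side at least $\theta$ that carries a $\{z\}$-sliced packing of items whose $z$-sides are at most $\mu_{r-1}\theta$. A *slot* is a box holding at most one item. We convert each pattern into a *skeleton*, which is a tree of boundedly many cuts whose leaves are slots and pools.

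Call a piece in the pattern's tree of cuts *thick* if all its sides exceed $\delta$. The thick pieces form a subtree with at most $\delta^{-r}$ leaves. This subtree splits into at most $2\delta^{-r}$ non-branching paths.

Along each path, a sequence of slabs of thickness at most $\delta$ is cut off. If the last piece of the path splits into two pieces that are not thick, we add both to the sequence. What finally remains is empty, or is a slot, or is cut into two thick pieces. By Step 1, all items in a $z$-slab of the sequence have $z$-side at most $\mu_{r-1}\theta$.

For each path and direction $z$, slice the $z$-slabs along $z$ and list the slices in the order of the sequence. Divide the list into consecutive *portions* of thickness $\theta$, padding the last one. Set the first portion aside. For $t\ge1$, cut off a $z$-pool of thickness $\theta$ for portion $t+1$ at the moment when the original sequence completes portion $t$.

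At every moment and in every direction, the new sequence has cut off no more than the original one. So each pool is wide enough for the slices of its portion, and the final remainder is at least as large as before. Each skeleton has at most $R=\lceil2\delta^{-r}(r/\theta+1)\rceil$ cuts.

For each direction $z$, collect the portions set aside from all patterns. They fit into one new skeleton of mass $2\delta^{-r}\theta$ that consists of a single $z$-pool of side $1$. The total mass is now at most $1+\varepsilon$.

**Step 3: boundedly many skeletons.** Group the skeletons into *families* according to their tree, the directions of its cuts and the kinds of its leaves. We equalize the positions of the cuts from the root downwards. Throughout, all members of a family agree on the cuts processed so far. These cuts define *cells*, and each member has a content for each cell that fits into it.

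Consider a family of mass $m$ and its next cut, which splits a cell into a first and a second part. Sort the members by the thickness that the first part of their content needs, which is $0$ for an empty content. Divide them into $G=R/\varepsilon$ consecutive groups of mass $m/G$, splitting a member if necessary. Let $t_g$ be the largest such thickness in group $g$, and let $t_0=0$.

Replace the family by $G+1$ families of mass $m/G$, indexed by $g=0,\dots,G$. Family $g$ has the cut at $t_g$. It receives

- the first parts of group $g$ and their contents of all other cells, if $g\ge1$;
- the second parts of group $g+1$, if $g<G$.

All contents fit. Since contents of different cells do not interact, they can be combined into members arbitrarily.

After all cuts are processed, the mass has grown by a factor of at most $(1+1/G)^R\le e^\varepsilon$. The number of families is at most a constant $F=F(\delta)$.

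**Step 4: containers.** Add empty mass $\varepsilon/F$ to each family. The total is at most $(1+\varepsilon)e^\varepsilon+\varepsilon\le1+4\varepsilon$. Divide all masses by $1+4\varepsilon$. Each family now has mass $m\ge\varepsilon/(2F)$.

Cut $b$ along one direction of $J$ into one layer per family, with thickness equal to its mass. Cut each layer by the common cuts of its family. Set
$$\mu_r=\min_{h<d/\varepsilon}\ \mu_{r-1}\,\varepsilon/(2F(\delta_h)).$$
Then, in the directions of $J$, every item has sides at most $\mu_{r-1}$ times those of any layer.

Each slot cell becomes a container with set $J$. Its items are admissible, and their total load is at most $1$. Each nonempty $z$-pool cell becomes a box with a $(J\cup\{z\})$-sliced packing. Its $z$-side is at least $\theta$, so the induction hypothesis applies to it.

Steps 1 and 4 retain at least a fraction $(1-\varepsilon)/(1+4\varepsilon)\ge1-5\varepsilon$ of the profit, and no extent increases. This completes the induction. ∎

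## 4 Assigning items to containers

*Proof of Lemma 5.* Compute an optimal fractional assignment by linear programming, multiply it by $1-2d\varepsilon$, and round it by Fact B.1. A container with $J=\emptyset$ receives at most one item. Any other container receives total load at most $1-(2d-1)\varepsilon$, since single loads are at most $\varepsilon$.

It remains to pack these items. The directions outside $J$ can be ignored. We use the layer method behind Next-Fit-Decreasing-Height [9], and claim the following. Boxes with sides at most $\varepsilon$ and total volume at most $1-2(r-1)\varepsilon$ have a guillotine packing in $[0,1]^r$.

For $r=1$ this is clear. For $r>1$, sort the boxes by decreasing last side. Split the list greedily into layers whose bases have total volume at most $1-2(r-2)\varepsilon$. Each layer can be packed by induction.

Every layer but the last has base volume more than $1-(2r-3)\varepsilon$, and its boxes are at least as high as the next layer. So the total height is at most
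$$\varepsilon+\frac{1-(2r-2)\varepsilon}{1-(2r-3)\varepsilon}\le1 .\qquad∎$$

## 5 Limits of approximation

Two packed items *overlap in a direction* if their projections on it share an interior point. They must do so if their sides sum to more than the available length. No two items overlap in all directions.

Both reductions start from a graph $G=(V,E)$ with $m$ vertices and independence number $\alpha(G)$. They use constantly many *heavy* items, each with more profit than all other items together. The heavy items can be packed simultaneously, so every optimal solution contains all of them. In both cases we show
$$\mathrm{OPT}=P+\alpha(G)\quad\text{for a known }P=O(m).\tag{1}$$
Thus an additive gap of $\Omega(m)$ for $\alpha(G)$ becomes a constant multiplicative gap for $\mathrm{OPT}$. We describe knapsacks that are not cubes. Stretching the axes by integer factors turns them into cubes.

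### 5.1 The exponent must grow with the dimension

**Theorem 8.** Assume ETH. There is an absolute constant $C_0$ such that for every $d\ge C_0$ there is $\varepsilon_d>0$ for which $d$-GGK has no $(1+\varepsilon_d)$-approximation running in time $n^{O(1)}2^{O((\log N)^{d/C_0})}$.

*Proof.* Take $G$ from Fact B.2, and colour it properly with $k=\Delta+1$ colours. Put
$$C_0=8k,\quad D=\lfloor(d-1)/(2k)\rfloor,\quad L=\lceil m^{1/D}\rceil,\quad\lambda=k+1,\quad H=4\lambda^{L+1}.$$
Give the vertices distinct addresses $(u_1,\dots,u_D)\in[L]^D$.

In one direction, the knapsack has side $k$ and every item has side $1$. So the knapsack consists of $k$ layers. In all other directions the knapsack has side $H$, and so does every item unless stated otherwise. Among these we name two directions $x_{c,j}$ and $y_{c,j}$ for each colour $c$ and each *level* $j\in[D]$.

An item is *under* $(c;t_1,\dots,t_j)$ if for all $l\le j$ it has side $\lambda^{t_l}$ in direction $x_{c,l}$ and side $H-\lambda^{t_l}+1$ in direction $y_{c,l}$. The items are as follows.

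- For each colour $c$, a heavy *blocker* with side $3H/4$ in $x_{c,1}$ and $y_{c,1}$.
- For each edge, an item of profit $1$. For both endpoints, it is under the colour and the full address of that endpoint.
- For each vertex $u$ of colour $c$, an item of profit $1$ under $(c;u_1,\dots,u_{D-1})$. It has side $H-\lambda^{u_D}+1$ in $x_{c,D}$ and side $\lambda^{u_D}$ in $y_{c,D}$.
- For each $(c;t_1,\dots,t_j)$ with $1\le j<D$, a *guard* under $(c;t_1,\dots,t_{j-1})$. It has side $H-2\lambda^{t_j}+1$ in $x_{c,j}$ and side $\lambda^{t_j}$ in $y_{c,j}$. Its profit is the number of vertices of colour $c$ whose address starts with $t_1,\dots,t_j$.

*From an independent set $U$ to a packing.* We pack all items except the vertex items outside $U$. Layer $c$ gets the blocker, guards and vertex items of colour $c$. Each edge item goes to the layer of an endpoint outside $U$, and we treat it as belonging to that endpoint.

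Within a layer, recurse on address prefixes. At level $j<D$, for $t=1,\dots,L$, cut off an $x_{c,j}$-slab of thickness $\lambda^t$ for the items under the prefix extended by $t$. Then cut off a $y_{c,j}$-slab for the guard. At level $D$, for each $t$, cut off either one $y_{c,D}$-slab for the vertex item or at most $\Delta$ $x_{c,D}$-slabs for the edge items.

Before step $t$, at most $\Delta\sum_{t'<t}\lambda^{t'}\le\lambda^t-1$ has been cut off in either direction, so every slab is wide enough. The blocker fits into the remainder at level $1$.

*From an optimal packing to an independent set.* The blockers lie in different layers, and we name each layer after its blocker. An item with full sides in all directions of colour $c$ cannot lie in layer $c$. So guards and vertex items lie in the layer of their colour, and an edge item lies in the layer of one of its endpoints.

Let $U$ be the set of vertices $u$ for which the vertex item $g_D$ and the guards $g_1,\dots,g_{D-1}$ of the prefixes of $u$ are all packed. We claim that for $u\in U$ of colour $c$, no item $e$ of an edge at $u$ lies in layer $c$.

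Suppose one does. The items $g_1,\dots,g_D,e$ pairwise overlap in all directions not of colour $c$. We show by induction on $j$ that $g_j,\dots,g_D,e$ pairwise overlap in the directions of colour $c$ at all levels below $j$.

Let $j<D$. Each of $g_{j+1},\dots,g_D,e$ overlaps $g_j$ at lower levels by induction, at higher levels because $g_j$ has full sides there, and in $y_{c,j}$ by their sizes. So each is disjoint from $g_j$ in direction $x_{c,j}$. There $g_j$ leaves only $2\lambda^{u_j}-1$ free, so any two of them overlap in $x_{c,j}$. They also overlap in $y_{c,j}$, which completes the induction.

Finally, $g_D$ and $e$ overlap at level $D$ by their sizes. They thus overlap in all directions, a contradiction.

Hence no edge inside $U$ is packed. Each packed vertex item outside $U$ is paid for by a missing guard. So the non-heavy profit is at most
$$(D-1)m+|E|+|U|-|E(G[U])|\le(D-1)m+|E|+\alpha(G),$$
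and (1) follows.

We have $\log N=O(m^{1/D})$ and $d/C_0\le D-1$. An algorithm as in the theorem would therefore solve the gap problem of Fact B.2 in time $2^{O(m^{1-1/D})}$, contradicting ETH. ∎

### 5.2 Three dimensions

**Theorem 9.** There is $\varepsilon_0>0$ such that, for every $d\ge3$, it is NP-hard to approximate $d$-GGK within a factor $1+\varepsilon_0$.

It suffices to treat $d=3$, since we can add directions in which all items have full sides. With only three directions, our staircases can connect vertices only in an order-preserving way. In a graph on $[m]$, call a set of edges *monotone* if it can be listed so that the smaller endpoints strictly increase and the larger endpoints strictly increase.

**Lemma 10.** There are constants $k$ and $\rho>0$ for which the following is NP-hard. Given a graph $G$ on $[m]$, a partition of its edges into $k$ monotone classes, and an integer $t$, distinguish $\alpha(G)\ge t$ from $\alpha(G)\le t-\rho m$.

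The proof is in Appendix A. The next lemma lets one knapsack simulate several.

**Lemma 11.** Given boxes $(X_b,Y_b,Z_b)$ for $b\in[r]$, one can construct a knapsack and $3r$ *frame items* with two properties.

- Items that have guillotine packings in the $r$ boxes have a guillotine packing in the knapsack together with the frame items.
- In any guillotine packing that contains all frame items, the other items can be packed into the $r$ boxes.

*Proof.* Choose an integer $R$ larger than all $X_b$ and $Y_b$. Put $U_b=(r+2-b)R$ and $H=2(r+2)R$. The knapsack is $H\times H\times\sum_bZ_b$. For each $b$ there are three frame items of height $Z_b$, with bases
$$P_b=(H-U_b)\times H,\qquad Q_b=U_b\times(H-Y_b),\qquad Q'_b=(U_b-X_b)\times Y_b .$$
Cutting these off in turn from a $z$-slab of thickness $Z_b$ leaves box $b$. This proves the first property.

For the second, the items $P_b$ pairwise overlap in $x$ and $y$. So their $z$-ranges partition the knapsack into *storeys*. We show by induction on $b$ that $Q_b$ and $Q_b'$ span storey $b$. We also show that the rest of this storey consists of at most two boxes, with a common $y$-range of length $Y_b$ and total $x$-side $X_b$.

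Both $Q_b$ and $Q'_b$ have $x$-side larger than $U_{b+1}\ge R$. So they cannot meet a later storey, nor, by induction, an earlier one. In storey $b$, the item $Q_b$ forces $P_b$ against a wall, and $Q'_b$ forces $Q_b$ against a wall. The claim follows.

Now consider a piece that was obtained by $z$-cuts only and contains at least two storeys. A $y$-cut would hit the items $P_b$. An $x$-cut that avoids $P_b$ and $Q_b$ must be at $U_b$ or $H-U_b$, and these values differ for different $b$. So the next cut is a $z$-cut, necessarily between storeys.

Hence every item lies in one storey. Pushing the two free boxes of storey $b$ together gives a packing of box $b$. ∎

*Proof of Theorem 9.* Take $G$ from Lemma 10. For an edge $e$ in class $r$, let $v_{2r-1}(e)$ be its smaller endpoint and $v_{2r}(e)$ its larger endpoint. Put
$$\lambda=2k+2,\qquad S=\lambda^{m+1},\qquad\langle t\rangle=(32k+2t)S,\qquad\hat v=\lambda^v,\qquad\hat e=\lambda^{v_{2r-1}(e)}.$$

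We apply Lemma 11, with heavy frame items, to the following boxes. Each box has two *active* directions.

| box | $x$ | $y$ | $z$ | active |
|---|---|---|---|---|
| $A_j$, $0\le j\le2k$ | $\langle8k\rangle$ | $\langle2j+1\rangle$ | $\langle4k-2j\rangle$ | $x,z$ |
| $W_j$, $1\le j\le2k$ | $\langle2j\rangle$ | $\langle2j\rangle$ | $\langle4k-2j+1\rangle$ | $x,y$ |
| $C_j$, $1\le j\le2k$ | $\langle2j+1\rangle$ | $\langle8k-\lceil j/2\rceil\rangle$ | $\langle4k-2j\rangle$ | $y,z$ |

For each box there is a heavy *blocker*, obtained from the box by shortening both active sides by $S$.

All other items are *plates* of profit $1$, listed below. Each vertex $v$ has one reward, $2k$ identical tokens, and a guard for each $j\in[2k]$. Each edge $e$ in class $r$ has five plates: $t_e$, and $a_{j,e}$ and $c_{j,e}$ for $j\in\{2r-1,2r\}$. In the rows for $a_{j,e}$ and $c_{j,e}$ we write $v=v_j(e)$.

| plate | $x$ | $y$ | $z$ | possible boxes |
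|---|---|---|---|---|
| reward of $v$ | $\hat v$ | $\langle1\rangle$ | $\langle4k\rangle-\hat v+1$ | $A_0$ |
| token of $v$ | $\langle8k\rangle-\hat v+1$ | $\langle0\rangle$ | $\hat v$ | $A_0,\dots,A_{2k}$ |
| guard $(j,v)$ | $\hat v$ | $\langle2j+1\rangle$ | $\langle4k-2j\rangle-2\hat v+1$ | $A_j$ |
| $a_{j,e}$ | $\hat v$ | $\langle2j\rangle-\hat e+1$ | $\langle4k-2j\rangle-\hat v+1$ | $A_j,W_j$ |
| $c_{j,e}$ | $\langle2j\rangle-\hat v+1$ | $\hat e$ | $\langle4k-2j\rangle-\hat e+1$ | $W_j,C_j$ |
| $t_e$ | $\langle4r-1\rangle$ | $\langle8k-r\rangle-\hat e+1$ | $\hat e$ | $C_{2r-1},C_{2r}$ |

All numbers have $O(m)$ bits.

*Where the items can go.* Call a side *long* if it is $\langle t\rangle$ minus at most $S$, for some $t$. Such a side exceeds $\langle t-1\rangle$, and it exceeds half of every side of every box. So no box holds two blockers, and a blocker fits only into boxes that are at least as large as its own box in every direction. As there are equally many boxes and blockers, and the boxes are distinct, each blocker lies in its own box.

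A plate that is thin in the inactive direction of a box would overlap the blocker in all directions. So a plate can only use boxes in which its thin direction is active. Comparing its two long sides with those boxes gives the last column of the table. For example, $a_{j,e}$ fits $A_{j'}$ or $W_{j'}$ only if $j'\ge j$, by its $y$-side, and $j'\le j$, by its $z$-side.

*Conflicts.* In each of the following pairs, the two plates would overlap in all three directions:

- in $A_0$, the reward and a token of the same vertex;
- in $A_j$, the plate $a_{j,e}$ and a token of $v_j(e)$;
- in $W_j$, the plates $a_{j,e}$ and $c_{j,e}$;
- in $C_j$, the plates $c_{j,e}$ and $t_e$.

Also, $A_j$ cannot hold guard $(j,v)$ together with two tokens of $v$. These three plates pairwise overlap in $x$ and $y$, and their $z$-sides sum to more than that of $A_j$.

*From an optimal packing to an independent set.* Let $U$ be the set of vertices whose $4k+1$ plates are all packed. For $v\in U$, no token of $v$ is in $A_0$, and each other $A_j$ has at most one. So each of $A_1,\dots,A_{2k}$ has exactly one.

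Suppose that an edge $e$ inside $U$ has all five plates packed. For both of its indices $j$, the plate $a_{j,e}$ must lie in $W_j$, and hence $c_{j,e}$ must lie in $C_j$. This leaves no place for $t_e$, a contradiction. So the number of packed plates is at most
$$4km+5|E|+|U|-|E(G[U])|\le4km+5|E|+\alpha(G).$$

*From an independent set $U$ to a packing.* Distribute the plates as follows.

- For $v\in U$, put its reward into $A_0$ and one token into each other $A_j$. For $v\notin U$, put all its tokens into $A_0$.
- Put guard $(j,v)$ into $A_j$.
- If $v_j(e)\in U$, put $a_{j,e}$ into $W_j$ and $c_{j,e}$ into $C_j$. Otherwise put $a_{j,e}$ into $A_j$ and $c_{j,e}$ into $W_j$.
- Put $t_e$ into a box $C_j$ with $v_j(e)\notin U$.

In each box, cut off one slab per plate. In $A_j$, proceed by increasing $v$, taking the guard of $v$ last. In $W_j$ and $C_j$, follow the order of the edge class. By monotonicity, both $v_j(e)$ and $\hat e$ strictly increase along this order.

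The plates of thickness less than $\lambda^i$ in one direction have total thickness at most $2k\sum_{i'<i}\lambda^{i'}\le\lambda^i-1$. Within one box, the plates of a single vertex or edge are all thin in the same direction, except that a guard may follow one token. The $z$-side of the guard allows for that token. So every plate fits when its turn comes.

Less than $S$ is cut off in each active direction, so the blocker fits into the remainder. This packs $4km+5|E|+|U|$ plates, which proves (1). ∎

## Appendix A. Proof of Lemma 10

Call a relation between ordered sets *tame* if it is a union of $O(1)$ strictly increasing partial maps. Inverses and compositions of tame relations are tame. We construct a hard constraint system whose incidence relation is tame, and then pass to a graph.

By the PCP theorem [2], we may start from a 3CNF formula with $n_0$ variables and three literals per clause. Either it is satisfiable, or every assignment violates a constant fraction $\gamma$ of its clauses. We use two polynomial codes, each decodable from any translate of a fixed set of positions.

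**The outer code.** Let $h=\lceil\log_2 n_0\rceil$, $r=\lceil\log n_0/\log h\rceil$ and $D=r(h-1)$. Let $p\in(2D,4D]$ be a prime. Identify the variables with distinct points $i\in\{0,\dots,h-1\}^r$, and put $u_i=(1,i)\in\mathbb F_p^{r+1}$.

By interpolation and homogenization, each assignment $x$ has a homogeneous polynomial $P$ of degree $D$ with $P(u_i)=x_i$ for all $i$. For every $y$, the polynomial $t\mapsto P(y+tu_i)$ has degree at most $D$, and its coefficient of $t^D$ is $x_i$.

Let $\mathrm{Had}:\mathbb F_p\to\{0,1\}^\ell$ be a Hadamard encoding, with $\ell\le2p$ and relative distance $1/2$. A *line word* is a string $(\mathrm{Had}(f(t))_\beta)_{t\in\mathbb F_p,\,\beta\in[\ell]}$ with $\deg f\le D$. Its *label* is the coefficient of $t^D$ in $f$. Distinct line words have relative distance at least $1/4$.

For a clause $c$, let $L_c$ be the set of triples of line words whose labels are Boolean and satisfy $c$. It is recognized by a circuit of size $\mathrm{poly}(p)$, whose input positions are triples $(j,t,\beta)$ with $j\in[3]$. Apply Fact B.3 with distance $1/48$ to obtain a system $\Psi_c$. Only eight circuits occur. So, by padding and repetition, all $\Psi_c$ have the same number of constraints and the same number $n_1=(\log n_0)^{O(1)}$ of variables.

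**The inner code.** For a large enough constant $e$, we can give the $n_1$ variables $\iota$ distinct $e$-subsets $S_\iota\subseteq[r']$ with $r'=O(\sqrt{\log n_0})$. Encode an assignment $\xi$ by $Q(z)=\sum_\iota\xi_\iota\prod_{a\in S_\iota}z_a$ over $\mathbb F_2$. Then for every $z$,
$$\sum_{R\subseteq S_\iota}Q(z+1_R)=\xi_\iota .$$

**Cyclic index sets.** Let $Y=\mathbb Z/B^{r+1}\mathbb Z$ with $B=2(r+1)p$. Read its elements as vectors of base-$B$ digits. Let $s(i,t)\in Y$ have as digits the entries of $tu_i$, taken in $\{0,\dots,p-1\}$.

Similarly, let $Z=\mathbb Z/(2r')^{r'}\mathbb Z$, read in base $2r'$, and let $s'(R)\in Z$ have digit vector $1_R$.

Call $y\in Y$ *safe* if all its digits are at most $B-p$. Call $z\in Z$ *safe* if all its digits are at most $2r'-2$. Adding a shift to a safe element causes no carries. At least half of each of $Y$ and $Z$ is safe, and both sets have size $n_0^{O(1)}$.

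**The tests.** There are two tables of Boolean variables, $F(\beta,y)$ and $T(c,z,y)$. Define
$$\xi^{c,z,y}_\iota=\sum_{R\subseteq S_\iota}T(c,z+s'(R),y)\pmod 2 .$$
There is one test for each tuple $\omega=(c,j,t,\beta,\kappa,z,y)$, where $\kappa$ indexes a constraint of $\Psi_c$. Let $\Omega$ be the set of these tuples, ordered lexicographically. The test passes if $y$ or $z$ is unsafe. Otherwise it checks that

- $\xi^{c,z,y}$ satisfies constraint $\kappa$ of $\Psi_c$, and
- its input bit $(j,t,\beta)$ equals $F(\beta,y+s(i,t))$, where $i$ is the $j$-th variable of $c$.

Each test reads $O(1)$ variables.

Suppose the formula is satisfiable. Let $F(\beta,y)=\mathrm{Had}(P(y))_\beta$, with the digits of $y$ read modulo $p$. For safe $y$, the three words that $c$ reads from $F$ lie in $L_c$, so they extend to a solution of $\Psi_c$. Let $T(c,\cdot,y)$ be the inner encoding of this solution, with the digits of $z$ read modulo $2$. Then all tests pass.

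Suppose instead that the formula is unsatisfiable. Fix any tables and any safe $y$ and $z$. Set $x_i=1$ exactly if the word $(F(\beta,y+s(i,t)))_{t,\beta}$ is at distance less than $1/8$ from a line word with label $1$.

This assignment violates a $\gamma$ fraction of the clauses. For a violated clause $c$, the three words read from $F$ are together at distance at least $1/24$ from $L_c$. Otherwise each word would be at distance less than $1/8$ from its line word, and $x$ would satisfy $c$.

So the input part of $\xi^{c,z,y}$ either differs from these words in a $1/48$ fraction of the positions, or is at distance at least $1/48$ from $L_c$. In both cases a constant fraction of the tests with this $c,z,y$ fail. Hence a constant fraction of all tests fail.

**Making the incidences tame.** We use expander replacement as in [21], with monotone expanders. Replace the two tables by tables $\tilde F,\tilde T:\Omega\to\{0,1\}$. Test $\omega$ now reads $\tilde F$ at $\omega$ with $y$ shifted by $s(i,t)$, and it reads $\tilde T$ at $\omega$ with $z$ shifted by $s'(R)$.

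Each shift depends only on coordinates that precede the shifted one. So each of the $O(1)$ queries is a bijection of $\Omega$. It is a union of two increasing maps, according to whether the shift wraps around.

Next, for each table and each coordinate that the original table ignores, add equality constraints. For every map $\psi$ from Fact B.4, we compare the entry at $\omega$ with the entry obtained by applying $\psi$ to that coordinate, whenever this is defined. These maps on $\Omega$ are increasing as well.

Order the variables by table and the constraints by kind, and then order both by $\omega$. The incidence relation is tame, and there are $\Theta(|\Omega|)$ constraints. If the formula is satisfiable, all of them can be satisfied.

Conversely, suppose that only $\eta|\Omega|$ constraints are violated. Consider a line of $\Omega$ along an ignored coordinate. By Fact B.4, the number of entries with the minority value is at most a constant times the number of violated equalities on that line. So resampling this coordinate changes a random entry with probability $O(\eta)$. The same then holds for resampling all ignored coordinates.

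By averaging, we can fix the ignored coordinates to obtain tables $F$ and $T$ that agree with $\tilde F$ and $\tilde T$ on all but an $O(\eta)$ fraction of $\Omega$. The queries are bijections, so $F$ and $T$ fail only an $O(\eta)$ fraction of the original tests. Thus $\eta=\Omega(1)$ if the formula is unsatisfiable.

**The graph.** Following [11], create one vertex for each constraint and each satisfying assignment of its variables. Join two vertices if they disagree on a variable. The independence number is the largest number of constraints that can be satisfied together, and there are $O(|\Omega|)$ vertices.

Order the vertices by constraint. The relation "share a variable" on constraints is tame, and each constraint has $O(1)$ vertices. So adjacency is contained in a tame relation. For each of its increasing maps $\psi$, the edges $\{u,\psi(u)\}$ with $u<\psi(u)$ form a monotone class, and these classes cover all edges. Taking $t$ to be the number of constraints proves the lemma. ∎

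## Appendix B. Tools

**Fact B.1** (Shmoys and Tardos [22]). A fractional assignment $y$ can be rounded in polynomial time to an integral assignment of at least the same profit that uses only admissible pairs. Each container $C$ receives at most $\lceil\sum_iy_{iC}\rceil$ items, with total load at most $\sum_i\ell_{iC}y_{iC}+\max_i\ell_{iC}$.

**Fact B.2** (Dinur's quasi-linear PCP [10], with [11, 15, 21]). There are constants $\Delta$ and $\rho>0$ such that, under ETH, the following problem cannot be solved in time $2^{O(m^{1-\eta})}$ for any $\eta>0$. Given an $m$-vertex graph $G$ of maximum degree at most $\Delta$ and an integer $t$, distinguish $\alpha(G)\ge t$ from $\alpha(G)\le t-\rho m$.

**Fact B.3** (PCPs of proximity [5, 10]). For every $\delta>0$ there are a constant $\rho>0$ and a polynomial-time algorithm that converts a Boolean circuit into a list of constraints. Each constraint involves $O(1)$ Boolean variables, which are inputs of the circuit or auxiliary variables. Every accepted input extends to an assignment that satisfies all constraints. If an input has relative distance at least $\delta$ from all accepted inputs, every extension of it violates a $\rho$ fraction of the constraints.

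**Fact B.4** (Bourgain and Yehudayoff [7]). There is a constant $\rho>0$ such that for every $m$ one can construct, in polynomial time, $O(1)$ strictly increasing partial maps on $[m]$ with the following property. For every $A\subseteq[m]$ with $|A|\le m/2$, at least $\rho|A|$ elements outside $A$ are images of elements of $A$. For bounded $m$, the maps $i\mapsto i\pm1$ suffice.
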